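\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}\def\N{\mathbb{N}}\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}\def\E{\mathbb{E}}
\def\M{\mathcal{M}}\def\X{\mathcal{X}}\def\K{\mathcal{K}}
\def\1{\mathbf{1}}
\def\hL{\widehat L_n}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\crit}{Crit}

\title{Minimal penalties for consistent model selection\\ in tame time series models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with penalized likelihood selection among tame models, that is, families of bounded conditional densities with finite memory that are definable in an o-minimal structure. They include threshold, smooth transition, ARCH, mixture and neural network autoregressions, and Gaussian regressions given by any formula in arithmetic operations, $\exp$ and $\log$. No compactness, identifiability, smoothness or mixing rate is assumed. We first show that the maximized likelihood of a tame model with $d$ parameters is at most $n^{d+o(1)}$ times one fixed probability density, on every trajectory of subpolynomial growth. For light-tailed data, the likelihood ratio statistic is therefore almost surely at most $(2+o(1))\,d\log n$, and the constant $2$ is optimal. We then identify, to first order, the smallest penalty that is strongly consistent for all tame families. It is $d(d+1)\log n$, and it drops to $\frac12 d(d+3)\log n$ if consistency is only required at almost every parameter. In particular, no constant multiple of the BIC penalty is consistent for all tame families. Finally, we show that BIC already fails for a threshold autoregression with three lags.
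\end{abstract}

\noindent\textbf{MSC2020:} Primary 62M10, 62F12; secondary 62B10, 03C64.

\tableofcontents

\section{Introduction}

An information criterion ranks competing models by minus twice their maximized log-likelihood, plus a penalty. Much of its appeal is that one formula serves for all models: the penalty depends only on the sample size $n$ and on the number $d$ of parameters. The main example is the BIC penalty $d\log n$ of \cite{Sch}. It is used for regimes of nonlinear autoregressions, for hidden units of networks, and for formulas produced by symbolic regression (see \cite{Sol} for the last of these).

\medskip\noindent
The theory is much less uniform than the practice. A criterion is \emph{strongly consistent} if, almost surely, it eventually selects a smallest correct model. Proofs of this property usually need a compact parameter set, together with identifiability or a local expansion of the likelihood adapted to the model at hand. An overfitted nonlinear model is rarely identifiable, and its likelihood often keeps increasing as a slope or a weight tends to infinity. Two questions follow. \emph{Is there a penalty of order $\log n$, depending only on $d$ and $n$, that is strongly consistent without these assumptions? If so, what is the smallest one?}

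\medskip\noindent
Some restriction on the models is unavoidable, since the two-parameter regression function $a\sin(\theta z)$ fits almost any data set arbitrarily well. We answer both questions for the following class, which excludes this kind of oscillation.

\medskip\noindent
\textbf{Class} $\mathcal T(d)$: \emph{A model is tame with $d$ parameters if it gives $X_t$, conditionally on the past and on exogenous covariates $(Z_s)$, the density
\[
y\mapsto g_\theta(X_{t-1},\dots,X_{t-p},Z_t,y),\qquad \theta\in\Theta\subset\R^d,
\]
where $g$, as a function of $\theta$ and of its other arguments, is bounded and definable in an o-minimal structure.}

\medskip\noindent
Definability is recalled in Section \ref{sec:frame}. It holds for every finite expression in arithmetic operations, $\exp$, $\log$ and case distinctions by inequalities. For instance, with Gaussian noise whose variance is bounded away from zero, the following models are tame:
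\begin{itemize}
\item threshold autoregressions with no minimal regime size, and smooth transition autoregressions with unrestricted slopes;
\item autoregressions given by a ReLU or sigmoid network of any fixed architecture, with unrestricted weights;
\item ARCH$(p)$ models, and finite mixtures of all the above.
\end{itemize}

\noindent
For regular models, consistency is well understood; we refer to \cite{HQ}, \cite{SW} and, for causal time series, \cite{Ken}. Loss of identifiability on a compact parameter set has been treated in \cite{Ker} for mixtures and in \cite{OR} for mixtures of perceptrons. For independent data from a location mixture, \cite{GvH} showed that the minimal penalty has order $\log\log n$. Recently, \cite{Men} proved consistency in probability of penalized least squares for dependent, non-identified regressions. That work assumes a local linear representation and bounded slopes, and it leaves almost sure consistency open. The general criteria of \cite{Ngu} allow misspecification, but their penalties grow faster than $\sqrt n$. With unbounded weights, \cite{Fuk} showed that the likelihood ratio of an overfitted perceptron can be of order at least $\log n$. Vapnik--Chervonenkis theory, which applies to definable classes (\cite{OQ}, \cite{Kra}), gives upper bounds of this order for bounded classes and independent data. Its usual bounds involve an unspecified constant and the VC dimension, which is not bounded by any function of $d$.

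\medskip\noindent
A second line of work compares the maximized likelihood with a coding distribution. It produced strongly consistent order estimators for particular hidden Markov models, with penalties obtained by cumulating dimensions (\cite{Fin}, \cite{LN}, \cite{GB}, \cite{CGG}). We follow this strategy, and the difficulty is to find a code for an arbitrary tame model. For binary regression with fixed covariates and unbounded weights, the cost of the best code is known to be $(1+o(1))d\log n$ for the logistic link, and at most $2d\log n$ for monotone links; see \cite{DJS} and its references. Our code rests on the endpoint argument by which Johnson and Laskowski \cite{JL} compress definable families of sets to $d$ sample points. We apply it to a box whose volume is the likelihood, and we then deal with the dependence by integrating over the few observations that have been selected. This leads to the following results, stated here for data with all moments finite:
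\begin{enumerate}
\item The maximized likelihood of a tame model is at most $n^{d+o(1)}$ times a fixed probability density. The bound holds trajectory by trajectory.
\item The penalty $\gamma\,d(d+1)\log n$ is strongly consistent for every finite tame family when $\gamma>1$. It fails for some family when $\gamma<1$.
\item The same dichotomy holds for $\frac\gamma2\,d(d+3)\log n$ when consistency is required at almost every parameter of a $\sqrt n$-estimable model.
\end{enumerate}
To our knowledge, neither the existence of a universal logarithmic penalty nor its minimal size was known, even for independent data. These are worst-case statements over all tame families. They do not supersede the smaller penalties available for particular compact models.

\medskip\noindent
Section \ref{sec:frame} sets up the selection problem. Section \ref{sec:lik} gives the assumptions and the bound on the maximized likelihood. Consistency at every law is studied in Section \ref{sec:cons}, and consistency at almost every parameter in Section \ref{sec:ae}. Section \ref{sec:ex} is devoted to examples, including those that prove optimality. All proofs are gathered in Section \ref{sec:proofs}.

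\section{Model selection framework}\label{sec:frame}

\subsection{Definable sets and functions}

An \emph{o-minimal structure} consists, for each $e\ge1$, of a Boolean algebra of subsets of $\R^e$, whose members are called \emph{definable}. It must contain the semialgebraic sets and be stable under Cartesian products and coordinate projections. Moreover, every definable subset of $\R$ must be a finite union of points and intervals. A function is definable if its graph is. The exponential function is definable in such a structure \cite{Wil}. There are also structures that define, in addition, the normal distribution function \cite{Spe} or the Gamma function on $(0,\infty)$ \cite{DS}.

We fix one structure and use only the following facts; see \cite[Chapters 1 and 3]{vdD}.
\begin{itemize}
\item[(O1)] A set described from definable sets by Boolean operations and quantifiers over $\R$ is definable. In particular, finite suprema and limits of a definable function in some of its variables are definable.
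\item[(O2)] Definable sets and functions are Borel.
\item[(O3)] If $S\subset\R^e\times\R$ is definable, the number of boundary points of $\{\tau:(c,\tau)\in S\}$ is bounded uniformly in $c\in\R^e$.
\item[(O4)] A bounded definable function on $\R$ has one-sided limits at every point and at $\pm\infty$.
\end{itemize}

\subsection{Tame models and their maximized likelihood}

The observations $X_t$ take values in a Borel set $\X\subset\R^k$, equipped with a nonzero $\sigma$-finite measure $\mu$. The covariates $Z_t\in\R^l$ may be absent. For a fixed memory $p\ge0$, set
\[
W_t=(X_{t-1},\dots,X_{t-p},Z_t),\qquad V_t=(W_t,X_t)\in\R^N,\qquad N=k(p+1)+l .
\]
Likelihoods are conditional on $\xi=\big(X_{1-p},\dots,X_0,(Z_t)_{t\in\Z}\big)$.

A \emph{tame model} $m$ with $d_m=d$ parameters consists of a nonempty definable set $\Theta\subset\R^d$, a constant $B\ge1$ and a definable function $g:\Theta\times\R^N\to[0,B]$ such that
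\[
\int g_\theta(w,y)\,\mu(dy)=1\qquad\text{for all }\theta\in\Theta,\ w\in\X^p\times\R^l .
\]
Its log-likelihood and maximized log-likelihood are
\[
L_n(\theta)=\sum_{t=1}^n\log g_\theta(V_t),\qquad \hL(m)=\sup_{\theta\in\Theta}L_n(\theta).
\]
The supremum need not be attained. It is measurable by (O1) and (O2).

\subsection{The penalized criterion}

Given a finite family $\M$ of tame models, the selected model $\widehat m_n$ is any minimizer of
\begin{equation}\label{crit}
\crit_n(m)=-2\hL(m)+\pen_n(d_m).
\end{equation}
The penalty will matter through the price of the $d$-th parameter,
\[
\lambda(d)=\liminf_{n\to\infty}\frac{\pen_n(d)-\pen_n(d-1)}{\log n},\qquad d\ge1 .
\]
For BIC, $\lambda(d)=1$ for all $d$.

\section{Asymptotic behavior of the maximized likelihood}\label{sec:lik}

\subsection{Notations and main assumptions}

Fix a positive probability density $\pi$ on $(\X,\mu)$, and put
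\[
\Delta_n=1\vee\max_{1\le t\le n}\frac1{\pi(X_t)},\qquad
\ell_n=\log n+2\log\log(en)+(p+1)\log\Delta_n .
\]
A \emph{code} is a probability kernel $Q(\cdot\mid\xi)$ on $\X^\N$ under which $(X_1,\dots,X_n)$ has, for each $n$, a density $q_n(\cdot\mid\xi)$ with respect to $\mu^{\otimes n}$ that is jointly Borel. We write $q_n$ for its value at the observed trajectory.

\medskip\noindent
\textbf{Assumption A0}: \emph{For each $n$, the conditional law of $(X_1,\dots,X_n)$ given $\xi$ has a density with respect to $\mu^{\otimes n}$. Its logarithm at the observed trajectory is denoted by $L_n^*$.}

\medskip\noindent
\textbf{Assumption A1}: \emph{The process $(X_t,Z_t)_{t\in\Z}$ is stationary and ergodic. For some Borel function $g_*$, the law of $X_t$ given $(X_s)_{s<t}$ and $(Z_s)_{s\in\Z}$ has density $g_*(W_t,\cdot)$.}

\medskip\noindent
Assumption \textbf{A1} implies \textbf{A0}, with $L_n^*=\sum_{t\le n}\log g_*(V_t)$. It concerns the true process only, and the candidate parameters need not define stationary processes.

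\medskip\noindent
\textbf{Assumption A2}: \emph{$\E[\pi(X_1)^{-\alpha}]<\infty$ for some $\alpha>0$. We set $\kappa=(p+1)/\alpha$, or $\kappa=0$ if this holds for every $\alpha>0$.}

\medskip\noindent
If $\mu(\X)<\infty$, a constant $\pi$ gives $\kappa=0$. If $\mu$ is the Lebesgue measure or the counting measure on $\Z^k$, take $\pi(y)\propto(1+|y|)^{-k-1}$. Then \textbf{A2} holds as soon as $X_1$ has a moment of some positive order, and $\kappa=0$ if all its moments are finite.

Under \textbf{A1}, the squared Hellinger distance from a model to the truth is
\[
H^2(m)=\inf_{\theta\in\Theta}H^2(\theta),\qquad
H^2(\theta)=\frac12\,\E\int\Big(\sqrt{g_\theta(W_1,y)}-\sqrt{g_*(W_1,y)}\Big)^2\mu(dy).
\]
We call $m$ \emph{correct} if $H(m)=0$. Since $\Theta$ is not compact, this includes the case where the truth is only a limit of elements of $m$. Let $\M^*$ be the set of correct models of $\M$ with the smallest number of parameters.

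\subsection{A universal bound}

Our first result involves no randomness.

\begin{theo}\label{th:code}
For every tame model $m$ with $d$ parameters, there is a constant $K_m$ with the following properties.
\begin{enumerate}
\item For all $n\ge1$, all $\xi$ and all Borel sets $E\subset\X$ of finite measure,
\begin{equation}\label{shtarkov}
\int_{E^n}e^{\hL(m)}\,d\mu^{\otimes n}\le e^{K_m}\,\big(1\vee\mu(E)\big)^{(p+1)d}\;n^d .
\end{equation}
\item There is a code such that, for all $n\ge1$, all $\xi$ and all trajectories,
\begin{equation}\label{regret}
\hL(m)\le\log q_n+d\,\ell_n+K_m .
\end{equation}
\end{enumerate}
\end{theo}

\noindent
The left side of \eqref{shtarkov} is the Shtarkov integral, whose logarithm is the minimax regret for the logarithmic loss \cite{Sht}. For a compact regular model, the Laplace approximation gives it the order $n^{d/2}$. Thus dropping all regularity at most doubles the exponent. The order $n^d$ is attained: with $Z_t=t$, let $X_t\in\{0,1\}$ be the parity of $\#\{i\le d:\theta_i\le Z_t\}$; the integral is then $\sum_{i\le d}\binom ni$.

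\begin{remark}
For deterministic binary responses and $p=0$, \eqref{shtarkov} is the bound of \cite{JL} on the number of labelings of $n$ points. Dependence on the past is a separate matter. If covariates may be chosen as arbitrary functions of the past, bisection allows a single threshold to fit every binary sequence, and the regret is linear in $n$. By \eqref{regret}, this cannot happen when the regressors are the last $p$ observations.
\end{remark}

\begin{corollary}\label{cor:lr}
Let $m$ be a tame model with $d$ parameters. Under \textbf{A0}, for all $x>0$,
\begin{equation}\label{dev}
\P\big(\exists n\ge1:\ \hL(m)-L_n^*>d\,\ell_n+K_m+x\big)\le e^{-x}.
\end{equation}
Under \textbf{A1} and \textbf{A2},
\begin{equation}\label{lr}
\limsup_{n\to\infty}\frac{2\big(\hL(m)-L_n^*\big)}{\log n}\le2(1+\kappa)\,d\qquad a.s.
\end{equation}
\end{corollary}

\begin{remark}
The bounds \eqref{regret} and \eqref{dev} extend, with another constant, to models that are tame once a hidden component with finitely many values is adjoined to $X_t$. Markov-switching autoregressions are an example. Indeed, the maximized observed likelihood is at most the sum, over hidden paths and hidden initial values, of the maximized complete likelihoods. The corresponding sum of the densities $q_n$ is a constant times the density of a code.
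\end{remark}

\noindent
The next result separates correct models from the others.

\begin{proposition}\label{pr:under}
Let $m$ be a tame model, and let \textbf{A1} and \textbf{A2} hold.
\begin{enumerate}
\item If $H(m)=0$, then almost surely $\hL(m)\ge L_n^*$ for all $n$.
\item In all cases, $\limsup_n n^{-1}\big(\hL(m)-L_n^*\big)\le-2H^2(m)$ almost surely.
\end{enumerate}
\end{proposition}

\section{Consistent model selection}\label{sec:cons}

We can now state the main result.

\begin{theo}\label{th:cons}
Let $\M$ be a finite family of tame models, at least one of which is correct, and let \textbf{A1} and \textbf{A2} hold. Suppose that $\pen_n(d)=o(n)$ for every $d$, and that
\begin{equation}\label{cond}
\lambda(d)>2(1+\kappa)\,d\qquad\text{for all }d\ge1 .
\end{equation}
Then, almost surely, $\widehat m_n\in\M^*$ for all large $n$.
\end{theo}

\noindent
Condition \eqref{cond} holds for $\pen_n(d)=\gamma\,d(d+1)\log n$ with $\gamma>1+\kappa$. One might suspect that the quadratic growth in $d$ comes from the proof. It does not.

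\begin{theo}\label{th:nec}
Suppose that $\lambda(d)<2d$ for some $d\ge1$. Then there are nested tame models $m_0\subset m_1$, with $d-1$ and $d$ parameters, and a law in $m_0$ satisfying \textbf{A1} and \textbf{A2} with $\kappa=0$, such that for $\M=\{m_0,m_1\}$,
\[
\limsup_{n\to\infty}\P(\widehat m_n=m_1)=1 .
\]
Both models can be taken to be Gaussian regressions with independent data and real analytic regression functions.
\end{theo}

\begin{remark}
For $\kappa=0$, the two theorems leave out only the boundary case $\lambda(d)=2d$, where lower order terms matter. Suppose that $\mu$ is the Lebesgue measure and that $|X_1|$ has an exponential moment. Then $\Delta_n=O(\log^{k+1}n)$ almost surely. The proof of Theorem \ref{th:cons}, with \eqref{dev} in place of \eqref{lr}, applies to $d(d+1)(\log n+c\log\log n)$ for $c>2+(p+1)(k+1)$. We do not claim that this $c$, or the factor $1+\kappa$ for heavy tails, is optimal.
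\end{remark}

\noindent
No prior bound on the number of parameters is needed if each model is also charged a constant. This constant involves $K_m$, which we do not estimate.

\begin{corollary}\label{cor:count}
Let $\M$ be a countable family of tame models, with finitely many models for each $d$ and at least one correct model. Let $w_m>0$ satisfy $\sum_mw_m\le1$. Under \textbf{A1} and \textbf{A2}, the conclusion of Theorem \ref{th:cons} holds for the penalty
\[
\gamma\,d_m(d_m+1)\log n+2K_m+2\log(1/w_m),\qquad\gamma>1+\kappa .
\]
\end{corollary}

\section{From the coding bound to a smaller penalty at almost every parameter}\label{sec:ae}

The counterexample of Theorem \ref{th:nec} is built around one true parameter, so it is natural to ask what happens at a typical one. The code in \eqref{regret} does not depend on the true law. It must therefore pay for learning the true parameter, and this cost can be subtracted from \eqref{lr}.

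\medskip\noindent
\textbf{Assumption A3}: \emph{The tame model $m_0$ has $d_0$ parameters, and $\Theta'$ is a Borel subset of its parameter set. For each $\theta\in\Theta'$, the law $\P_\theta$ satisfies \textbf{A1} with $g_*=g_\theta$, and \textbf{A2} with a common $\kappa$. The law of $(Z_t)$ does not depend on $\theta$. There are estimators $\widetilde\theta_n$, Borel functions of $(\xi,X_1,\dots,X_n)$, such that $n^{1/2-\varepsilon}|\widetilde\theta_n-\theta|\to0$, $\P_\theta$-almost surely, for all $\theta\in\Theta'$ and $\varepsilon>0$.}

\medskip\noindent
Nothing is added concerning the competitors of $m_0$.

\begin{theo}\label{th:ae}
Let \textbf{A3} hold.
\begin{enumerate}
\item For every tame model $m$ and Lebesgue almost every $\theta\in\Theta'$,
\begin{equation}\label{lrae}
\limsup_{n\to\infty}\frac{2\big(\hL(m)-L_n^*\big)}{\log n}\le2(1+\kappa)\,d_m-d_0\qquad\P_\theta\text{-a.s.}
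\end{equation}
\item Let $\M\ni m_0$ be a finite family of tame models. Suppose that $\pen_n(d)=o(n)$ for every $d$, and that $\lambda(d)>(1+2\kappa)d+1$ for all $d\ge1$. Then, for almost every $\theta\in\Theta'$ at which $m_0\in\M^*$, we have $\widehat m_n\in\M^*$ for all large $n$, $\P_\theta$-almost surely.
\end{enumerate}
\end{theo}

\noindent
For $\kappa=0$, this covers $\pen_n(d)=\frac\gamma2\,d(d+3)\log n$ with $\gamma>1$. This penalty is again minimal.

\begin{theo}\label{th:aenec}
Suppose that $\lambda(d)<d+1$ for some $d\ge1$. Then there are nested tame models $m_0\subset m_1$, with $d-1$ and $d$ parameters, such that \textbf{A3} holds with $\Theta'=(0,1)^{d-1}$ and $\kappa=0$, and such that for $\M=\{m_0,m_1\}$,
\[
\limsup_{n\to\infty}\P_\theta(\widehat m_n=m_1)=1\qquad\text{for almost every }\theta\in\Theta'.
\]
\end{theo}

\noindent
In particular, whatever the constant $c$, the penalty $c\,d\log n$ fails for some tame pair of models on a set of parameters of positive measure.

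\section{Examples}\label{sec:ex}

1/ \emph{Models covered by the results.} Let $X_t=f_\theta(W_t)+\sigma_\theta(W_t)\varepsilon_t$, where $f$ and $\sigma$ are definable, $\sigma$ is bounded away from zero, and $\varepsilon_t$ has a bounded definable density. This model is tame, which accounts for the examples of the introduction. So are logistic, probit and Poisson autoregressions of finite order with definable predictors. ARMA and GARCH models have infinite memory and are not covered. Neither are models with an unbounded likelihood.

\medskip\noindent
2/ \emph{Regressions that attain the bounds.} Let $(Z_t)$ be independent and uniform on $(0,1)$, and let $(\varepsilon_t)$ be an independent standard Gaussian white noise. For $d\ge1$, let $m_0$ be the polynomial regression
\[
X_t=f_\beta(Z_t)+\varepsilon_t,\qquad f_\beta(z)=\sum_{j=1}^{d-1}\beta_jz^{j-1},\qquad\beta\in\R^{d-1},
\]
with true parameter $\beta^*$. Put $G(u)=e^{-u^2}$ and $A(\tau)=(1-\tau)/\sqrt{3\tau}$. The model $m_1$ has one more parameter $\tau\in(0,2)$, and the regression function
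\begin{equation}\label{spike}
F_{\beta,\tau}(z)=f_\beta(z)+A(\tau)\Big[\sqrt2\,G\big(e^{1/\tau}(z-\tau)\big)+\gamma\sum_{j=1}^{d-1}G\big(e^{1/\tau}(z-c_j)\big)\Big].
\end{equation}
It reduces to $m_0$ at $\tau=1$. We consider two versions:
\begin{itemize}
\item[(a)] $\gamma=\sqrt2$ and $c_j=e^{1/\tau}(\beta_j-\beta_j^*)$, for an arbitrary fixed $\beta^*$;
\item[(b)] $\gamma=1$ and $c_j=\beta_j$. Here $m_1$ does not depend on $\beta^*$, and $\beta^*$ is any point of $(0,1)^{d-1}$ with distinct coordinates.
\end{itemize}

\begin{proposition}\label{pr:spike}
In probability, $2(\hL(m_1)-L_n^*)/\log n$ tends to $2d$ in version (a). In version (b), it is at least $d+1-o_\P(1)$.
\end{proposition}

\noindent
Hence \eqref{lr} is attained, and \eqref{lrae} is attained with $d_0=d-1$. The example also explains the quadratic penalty. Adding one parameter allows each of the old parameters to be used a second time, to place a spike on a large residual.

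\medskip\noindent
3/ \emph{A threshold autoregression.} The same effect occurs in more familiar models. With standard Gaussian noise, let $m_1$ be
\[
X_t=a\,\1\big\{|X_{t-1}-\phi_1-\phi_2X_{t-2}-\dots-\phi_pX_{t-p}|\le b\big\}+\varepsilon_t .
\]
It has the $p+2$ parameters $a\in\R$, $b>0$ and $\phi\in\R^p$.

\begin{proposition}\label{pr:tar}
If $(X_t)$ is a standard Gaussian white noise, then $2(\hL(m_1)-L_n^*)\ge(2p-o_\P(1))\log n$. Consequently, for $p\ge3$, BIC prefers $m_1$ to the true white noise with probability tending to one.
\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Section \ref{sec:lik}}

Let $\K$ be the set of Borel functions $f:\R^N\to[0,B]$ such that $\int f(w,y)\,\mu(dy)\le1$ for all $w\in\X^p\times\R^l$. By Fatou's lemma, $\K$ is closed under pointwise limits of sequences. The first lemma eliminates one parameter at the price of selecting one observation. The choice of the left endpoint in its proof comes from \cite{JL}. For smooth $h$, the inequality is akin to the upcrossing bound of \cite{Dav}.

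\begin{lemma}\label{lem:one}
Let $h:\R^e\times\R\times\R^N\to[0,B]$ be definable, with $h(c,\tau;\cdot)\in\K$ for all $(c,\tau)$. There are definable functions $h^0(c;v)$ and $h^i(c,v',u;v)$, $1\le i\le2K$, which belong to $\K$ as functions of $v$, with the following property. For every $(c,\tau)$ and every finite family $(v_t)_{t\in T}$ in $\R^N$,
\begin{equation}\label{one}
\prod_{t\in T}h(c,\tau;v_t)\le\prod_{t\in T}h^0(c;v_t)+\sum_{i=1}^{2K}\sum_{s\in T}\int_0^B\prod_{t\in T\setminus\{s\}}h^i(c,v_s,u;v_t)\,du .
\end{equation}
\end{lemma}

\begin{proof}
By (O3), the sets $S(c,v,u)=\{\tau\in\R:h(c,\tau;v)\ge u\}$ have at most $K$ boundary points, for some $K$ that does not depend on $(c,v,u)$. For $1\le i\le K$, let $b_i(c,v,u)$ be the $i$-th smallest of them, or $0$ if there are fewer than $i$. Define
\begin{gather*}
h^0(c;v)=\lim_{\tau\to-\infty}h(c,\tau;v),\qquad h^i(c,v',u;v)=h\big(c,b_i(c,v',u);v\big),\\
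h^{K+i}(c,v',u;v)=\lim_{\tau\downarrow b_i(c,v',u)}h(c,\tau;v).
\end{gather*}
The limits exist by (O4). These functions are definable by (O1), and they belong to $\K$ because $\K$ is closed under pointwise limits.

Assume that $T\ne\emptyset$, the other case being trivial. The left side of \eqref{one} is the volume of the box $R=\prod_{t\in T}\big(0,h(c,\tau;v_t)\big]$. Take $(u_t)_{t\in T}\in R$. The set $U=\bigcap_{t\in T}S(c,v_t,u_t)$ contains $\tau$ and is a finite union of points and intervals. Let $b=\inf U$.

If $b=-\infty$, then $U$ contains a left half-line, so $u_t\le h^0(c;v_t)$ for all $t$.

If $b$ is finite, it is a boundary point of $U$, hence of $S(c,v_s,u_s)$ for some $s\in T$. Thus $b=b_i(c,v_s,u_s)$ for some $i\le K$. If $b\in U$, then $u_t\le h^i(c,v_s,u_s;v_t)$ for all $t$. Otherwise $U$ contains an interval $(b,b+\eta)$, and $u_t\le h^{K+i}(c,v_s,u_s;v_t)$ for all $t$.

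Therefore $R$ is covered by the box $\prod_t\big(0,h^0(c;v_t)\big]$ and by the sets
\[
\big\{(u_t):\ 0<u_s\le B,\ \ 0<u_t\le h^i(c,v_s,u_s;v_t)\text{ for all }t\ne s\big\},\qquad s\in T,\ 1\le i\le2K .
\]
By Fubini's theorem, their volumes are the terms on the right side of \eqref{one}.
\end{proof}

\noindent
For $s=(s_1,\dots,s_r)$ and $u=(u_1,\dots,u_r)$, write $a(s,u)=(v_{s_1},u_1,\dots,v_{s_r},u_r)$. Let $[n]^r_{\ne}$ be the set of $r$-tuples of distinct elements of $\{1,\dots,n\}$. For $r=0$ it consists of the empty tuple, and integration over $u$ is omitted.

\begin{lemma}\label{lem:anchor}
Let $m$ be a tame model with $d$ parameters. There are a finite set $J$, integers $0\le r_j\le d$ and definable functions $h_j(a;v)$, $j\in J$, with $h_j(a;\cdot)\in\K$ for all $a\in(\R^N\times\R)^{r_j}$, such that for all $n$ and $v_1,\dots,v_n\in\R^N$,
\begin{equation}\label{anchor}
\sup_{\theta\in\Theta}\prod_{t=1}^ng_\theta(v_t)\le\sum_{j\in J}\ \sum_{s\in[n]^{r_j}_{\ne}}\int_{[0,B]^{r_j}}\prod_{t\le n,\ t\notin s}h_j\big(a(s,u);v_t\big)\,du .
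\end{equation}
\end{lemma}

\begin{proof}
Put $g_\theta=0$ for $\theta\in\R^d\setminus\Theta$. We prove the following statement by descending induction on $i=d,\dots,0$. For every $\theta\in\R^d$, the product $\prod_tg_\theta(v_t)$ is bounded by an expression like the right side of \eqref{anchor}, in which $r_j\le d-i$ and the functions $h_j$ also depend, definably, on $(\theta_1,\dots,\theta_i)$.

For $i=d$, take the single function $g$, with $r=0$. To pass from $i$ to $i-1$, apply Lemma \ref{lem:one} to each integrand, with
\[
\tau=\theta_i,\qquad c=\big(\theta_1,\dots,\theta_{i-1},a(s,u)\big),\qquad T=\{1,\dots,n\}\setminus\{s_1,\dots,s_{r_j}\}.
\]
Each $h_j$ is replaced by finitely many functions that do not depend on $\theta_i$ or on $n$. Each of them involves at most one more selected index, distinct from the previous ones. Tonelli's theorem gives the statement for $i-1$. For $i=0$ the bound is free of $\theta$, which proves \eqref{anchor}.
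\end{proof}

\noindent
Each term in \eqref{anchor} is a marginal likelihood whose prior is built from at most $d$ observations, rather as in the intrinsic Bayes factors of \cite{BP}. These observations may lie in the future of $t$, so the product is not a sequential likelihood. We deal with this by generating them first.

\begin{proof}[Proof of Theorem \ref{th:code}]
For $s\in\N^r$, with $\N=\{1,2,\dots\}$, let
\[
T(s)=\{t\ge1:\ s_i-p\le t\le s_i\text{ for some }i\}.
\]
Then $|T(s)|\le(p+1)r$. Given $\xi$, the vector $a(s,u)$ depends on the trajectory only through $(x_t)_{t\in T(s)}$. For $s\in[n]^{r_j}_{\ne}$,
\begin{equation}\label{drop}
\prod_{t\le n,\ t\notin s}h_j\big(a(s,u);v_t\big)\le B^{|T(s)|-r_j}\prod_{t\le n,\ t\notin T(s)}h_j\big(a(s,u);v_t\big).
\end{equation}

\textbf{1.} Fix $(x_t)_{t\in T(s)}$, so that $a(s,u)$ is fixed. Integrate the last product in \eqref{drop} over the other $x_t$, in decreasing order of $t$. At each step, $x_t$ appears in only one of the remaining factors, as its last argument. That factor belongs to $\K$, so the result is at most $1$. Integrating next over $(x_t)_{t\in T(s)}$ and over $u$, we see that each pair $(j,s)$ contributes at most $(B\mu(E))^{|T(s)|}$ to \eqref{shtarkov}. There are at most $|J|n^d$ pairs. Hence \eqref{shtarkov} holds whenever $K_m\ge\log|J|+(p+1)d\log B$.

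\textbf{2.} For $f\in\K$, put $\bar f(w,y)=f(w,y)+\big(1-\int f(w,\cdot)\,d\mu\big)\pi(y)$. This is a probability density in $y$, and $\bar f\ge f$. Given $j\in J$, $s\in\N^{r_j}$ and $u\in[0,B]^{r_j}$, define a code as follows. First draw $X_t$, $t\in T(s)$, independently with density $\pi$. This determines $a=a(s,u)$. Then draw the other $X_t$, in increasing order of $t$, with density $\bar h_j(a;W_t,\cdot)$. For $n\ge\max_is_i$, this code has density
\[
q_n^{j,s,u}=\prod_{t\in T(s)}\pi(x_t)\prod_{t\le n,\ t\notin T(s)}\bar h_j\big(a(s,u);v_t\big).
\]
For smaller $n$, its density is obtained by integration. By \eqref{drop}, for $s\in[n]^{r_j}_{\ne}$,
\begin{equation}\label{comp}
\prod_{t\le n,\ t\notin s}h_j\big(a(s,u);v_t\big)\le B^{-r_j}(B\Delta_n)^{(p+1)d}\,q_n^{j,s,u}.
\end{equation}
Let $\omega(t)=c_0/(t\log^2(et))$, where $c_0\le1$ is chosen so that $\sum_{t\ge1}\omega(t)=1$. Consider the mixture
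\[
q_n=\frac1{|J|}\sum_{j\in J}\ \sum_{s\in\N^{r_j}}\ \prod_{i=1}^{r_j}\omega(s_i)\ B^{-r_j}\int_{[0,B]^{r_j}}q_n^{j,s,u}\,du .
\]
It is a code. For $s\in[n]^{r_j}_{\ne}$ we have $\prod_i\omega(s_i)\ge\omega(n)^d$. Combining \eqref{anchor} and \eqref{comp} gives
\[
e^{\hL(m)}\le|J|\,(B\Delta_n)^{(p+1)d}\,\omega(n)^{-d}\,q_n .
\]
This is \eqref{regret}, with $K_m=\log|J|+(p+1)d\log B+d\log(1/c_0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lr}]
Let $\mathcal F_n=\sigma(\xi,X_1,\dots,X_n)$. For any code, $M_n=q_ne^{-L_n^*}$ is a nonnegative supermartingale, and $\E[M_n\1_A\mid\xi]\le Q(A\mid\xi)$ for $A\in\mathcal F_n$. Ville's maximal inequality therefore gives, for $A\in\mathcal F_{n_0}$ and $\eta>0$,
\begin{equation}\label{ville}
\P\Big(A\cap\Big\{\sup_{n\ge n_0}M_n>\eta\Big\}\,\Big|\,\xi\Big)\le\frac{Q(A\mid\xi)}\eta .
\end{equation}
Take $n_0=1$, $A$ the whole space and $\eta=e^x$. With \eqref{regret}, this proves \eqref{dev}.

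Under \textbf{A1} and \textbf{A2}, $\sum_t\P(\pi(X_t)^{-\alpha}>t)<\infty$. By the Borel--Cantelli lemma, $\Delta_n=O(n^{1/\alpha})$ almost surely. Hence
\begin{equation}\label{elln}
\limsup_{n\to\infty}\ \ell_n/\log n\le1+\kappa\qquad a.s.
\end{equation}
Now \eqref{lr} follows from \eqref{dev} by letting $x\to\infty$.
\end{proof}

\noindent
Proposition \ref{pr:under} requires a uniform ergodic theorem. For countable VC classes, such a theorem is given in \cite{AN}. To avoid any separability assumption, we use the cell decompositions of o-minimal structures and a standard random sampling argument (see \cite{CGS} and \cite{CS}), and we include the short proofs. For $S\subset\R^d\times\R^e$, write $S_v=\{\theta:(\theta,v)\in S\}$. We say that $S_v$ \emph{cuts} a set $C\subset\R^d$ if $C$ meets both $S_v$ and its complement.

\begin{lemma}\label{lem:cell}
Let $\mathcal S$ be a finite collection of definable subsets of $\R^d\times\R^e$. There are an integer $D$ and finitely many definable families $C_i(v_1,\dots,v_D)\subset\R^d$, $i\in I$, with the following property. For every nonempty finite $V\subset\R^e$ and every $\theta\in\R^d$, some $C_i(v_1,\dots,v_D)$ with $v_1,\dots,v_D\in V$ contains $\theta$ and is cut by no $S_v$, $S\in\mathcal S$, $v\in V$.
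\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Write $\theta=(\theta',\tau)$ and $S_{\theta',v}=\{\tau:(\theta',\tau,v)\in S\}$. By (O3), there are definable functions $b_1,\dots,b_K$ of $(\theta',v)$, with $K\ge1$, whose values include all boundary points of all the sets $S_{\theta',v}$. Let $U_j(\theta',v_1,v_2)$ run through the finitely many sets
\[
\{b_i(\theta',v_1)\},\quad\big(b_i(\theta',v_1),b_{i'}(\theta',v_2)\big),\quad\big(-\infty,b_i(\theta',v_1)\big),\quad\big(b_i(\theta',v_1),\infty\big).
\]
Let $\mathcal S'$ consist of the following definable subsets of $\R^{d-1}\times\R^{3e}$, for all $j$ and all $S\in\mathcal S$:
\[
\{(\theta',v_1,v_2,v):U_j(\theta',v_1,v_2)\subset S_{\theta',v}\},\qquad
\{(\theta',v_1,v_2,v):U_j(\theta',v_1,v_2)\cap S_{\theta',v}=\emptyset\}.
\]
Now fix $V$ and $\theta$. The points $b_i(\theta',v)$, $v\in V$, divide the line into points and open intervals. The piece containing $\tau$ is some $U_j(\theta',v_1,v_2)$ with $v_1,v_2\in V$. For each $S\in\mathcal S$ and $v\in V$, it is contained in or disjoint from $S_{\theta',v}$. The induction hypothesis, applied to $\mathcal S'$ and $V^3$, provides a set $C'\ni\theta'$ on which each of these inclusions or disjointness relations persists. Hence
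\[
C=\{(\vartheta,\sigma):\vartheta\in C',\ \sigma\in U_j(\vartheta,v_1,v_2)\}
\]
contains $\theta$ and is cut by no $S_v$. If $C'$ is described by $D'$ elements of $V^3$, then $C$ is described by $3D'+2$ elements of $V$, through one of finitely many formulas.
\end{proof}

\begin{lemma}\label{lem:erg}
Let $\varphi:\Theta\times\R^N\to[0,b]$ be definable, let $\psi\ge0$ be a bounded Borel function on $\R^N$, and let $(V_t)$ be stationary and ergodic. Then
\[
\limsup_{n\to\infty}\ \sup_{\theta\in\Theta}\frac1n\sum_{t=1}^n\varphi_\theta(V_t)\psi(V_t)\le\sup_{\theta\in\Theta}\E\big[\varphi_\theta(V_1)\psi(V_1)\big]\qquad a.s.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:cell} to $S=\{(\theta,v,u):\theta\in\Theta,\ \varphi_\theta(v)>u\}$. Let $P$ be the product of the law of $V_1$ and the uniform law on $[0,b]$. Fix $\varepsilon\in(0,1)$. Call a set $C$ \emph{bad} if $P\{(v,u):S_{v,u}\text{ cuts }C\}>\varepsilon$.

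Draw $M$ independent points from $P$. They describe at most $|I|M^D$ sets $C_i(\cdot)$. Conditioning on the $D$ points that describe it, each such set is both bad and cut by none of the sample points with probability at most $(1-\varepsilon)^{M-D}$. For large $M$ we have $|I|M^D(1-\varepsilon)^{M-D}<1$, so there is a sample for which no uncut set is bad. By Lemma \ref{lem:cell}, the uncut sets cover $\R^d$. Intersecting them with $\Theta$, we obtain a finite cover of $\Theta$ by nonempty definable sets that are not bad.

Let $C$ be one of these sets. It is cut by $S_{v,u}$ whenever $\inf_C\varphi_\theta(v)<u<\sup_C\varphi_\theta(v)$. Hence $\E[\sup_C\varphi_\theta(V_1)-\inf_C\varphi_\theta(V_1)]\le b\varepsilon$. The ergodic theorem, applied to the finitely many Borel functions $\psi\sup_C\varphi_\theta$, gives the claim up to $b\varepsilon\sup\psi$. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:under}]
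Note that $g_*(V_t)>0$ almost surely.

\textbf{1.} Choose $\theta^{(i)}$ with $H^2(\theta^{(i)})\le2^{-i}$. For each $t$,
\[
\sum_i\E\Big[\Big(\sqrt{g_{\theta^{(i)}}(V_t)/g_*(V_t)}-1\Big)^2\Big]\le2\sum_iH^2(\theta^{(i)})<\infty .
\]
So almost surely $g_{\theta^{(i)}}(V_t)\to g_*(V_t)$ for all $t$. Hence $L_n(\theta^{(i)})\to L_n^*$ for all $n$.

\textbf{2.} We have $\E[\pi(X_1)/g_*(V_1)]\le1$. Together with \textbf{A2}, this gives $\E\log^+(1/g_*(V_1))<\infty$. For $A\ge1$, let $\Omega_A=\{v:g_*(v)\ge1/A\}$. Since $\log y\le2(\sqrt y-1)$,
\[
\log\frac{g_\theta}{g_*}\le2\Big(\sqrt{g_\theta/g_*}-1\Big)\1_{\Omega_A}+\log\frac B{g_*}\,\1_{\Omega_A^c}.
\]
Also $\E\sqrt{g_\theta(V_1)/g_*(V_1)}=1-H^2(\theta)$. Apply Lemma \ref{lem:erg} with $\varphi_\theta=\sqrt{g_\theta}$ and $\psi=g_*^{-1/2}\1_{\Omega_A}$, and the ergodic theorem to the remaining terms. Almost surely,
\[
\limsup_{n\to\infty}\frac{\hL(m)-L_n^*}n\le2\big(1-H^2(m)\big)-2\,\P(V_1\in\Omega_A)+\E\Big[\log\frac B{g_*(V_1)}\,\1_{\Omega_A^c}(V_1)\Big].
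\]
The right side tends to $-2H^2(m)$ as $A\to\infty$.
\end{proof}

\subsection{Proofs of Section \ref{sec:cons}}

\begin{proof}[Proof of Theorem \ref{th:cons}]
Fix $m^*\in\M^*$ and put $d^*=d_{m^*}$. By Proposition \ref{pr:under}, almost surely, for every $m\in\M$ and every $n$,
\begin{equation}\label{diff}
\crit_n(m)-\crit_n(m^*)\ge-2\big(\hL(m)-L_n^*\big)+\pen_n(d_m)-\pen_n(d^*).
\end{equation}
Let $m\notin\M^*$. If $m$ is not correct, the right side is at least $(4H^2(m)-o(1))n$, again by Proposition \ref{pr:under}. Otherwise $d_m>d^*$. By \eqref{lr}, the right side divided by $\log n$ then has a lower limit of at least
\[
\sum_{d=d^*+1}^{d_m}\lambda(d)-2(1+\kappa)d_m\ \ge\ \lambda(d_m)-2(1+\kappa)d_m\ >\ 0 .
\]
In both cases $m$ is eventually not selected, and $\M$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nec}]
Take the models of Section \ref{sec:ex}, 2/, in version (a). Both are correct, and all moments of $X_1$ are finite. For $n\ge d$, the variable $2(\hL(m_0)-L_n^*)$ has a chi-square law with $d-1$ degrees of freedom. By Proposition \ref{pr:spike},
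\[
\crit_n(m_1)-\crit_n(m_0)\le\pen_n(d)-\pen_n(d-1)-\big(2d-o_\P(1)\big)\log n .
\]
Along a subsequence realizing $\lambda(d)<2d$, this is negative with probability tending to one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Write $c_m=2K_m+2\log(1/w_m)$. Apply \eqref{dev} with $x+\log(1/w_m)$ in place of $x$, and sum over $m$. This shows that there is an almost surely finite $Y$ such that
\[
2\big(\hL(m)-L_n^*\big)\le2d_m\ell_n+c_m+Y\qquad\text{for all }m\text{ and }n .
\]
Let $m^*\in\M^*$ have $d^*$ parameters. If $d_m>d^*$, then $d_m(d_m+1)-d^*(d^*+1)\ge2d_m$. Therefore
\[
\crit_n(m)-\crit_n(m^*)\ge2d_m(\gamma\log n-\ell_n)-Y-c_{m^*}.
\]
By \eqref{elln}, this tends to infinity uniformly over such $m$. The remaining models outside $\M^*$ are finitely many and are not correct. They are excluded by Proposition \ref{pr:under}.
\end{proof}

\subsection{Proofs of Section \ref{sec:ae}}

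The next lemma is an almost sure form of Rissanen's lower bound \cite{Ris}; see also \cite{BH}. The proof is Rissanen's volume argument combined with \eqref{ville}.

\begin{lemma}\label{lem:ris}
Let \textbf{A3} hold, and let $Q$ be a code. For almost every $\theta\in\Theta'$,
\[
\limsup_{n\to\infty}\frac{\log q_n-L_n^*}{\log n}\le-\frac{d_0}2\qquad\P_\theta\text{-a.s.}
\]
\end{lemma}

\begin{proof}
For $d_0=0$ this follows from \eqref{ville}, so let $d_0\ge1$. Let $\nu$ be the law of $\xi$ when $(Z_t)$ has its given law and $X_{1-p},\dots,X_0$ are independent with density $\pi$, and independent of $(Z_t)$. Put $\bar Q(A)=\int Q(A\mid\xi)\,\nu(d\xi)$.

Let $B$ bound the densities of $m_0$. By \textbf{A1}, the conditional density of $(X_{1-p},\dots,X_0)$ given $(Z_t)$ under $\P_\theta$ is at most $B^p$. Hence, on $\Gamma_b=\{\prod_{t=1-p}^0\pi(X_t)\ge1/b\}$, the law of $\xi$ under $\P_\theta$ is at most $bB^p\nu$.

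Fix $\varepsilon\in(0,1/2)$, and set
\[
n_i=2^i,\qquad\rho_i=n_i^{-1/2+\varepsilon},\qquad\eta_i=i^2\rho_i^{d_0},\qquad A_i(\theta)=\{|\widetilde\theta_{n_i}-\theta|\le\rho_i\}.
\]
By \eqref{ville},
\[
\P_\theta\Big(\Gamma_b\cap A_i(\theta)\cap\Big\{\sup_{n\ge n_i}q_ne^{-L_n^*}>\eta_i\Big\}\Big)\le bB^p\,\frac{\bar Q(A_i(\theta))}{\eta_i}.
\]
By Fubini's theorem, $\int_{\R^{d_0}}\bar Q(A_i(\theta))\,d\theta$ is the volume of a ball of radius $\rho_i$. Hence $\sum_i\bar Q(A_i(\theta))/\eta_i<\infty$ for almost every $\theta$.

Fix such a $\theta\in\Theta'$. By \textbf{A3}, the event $A_i(\theta)$ occurs for all large $i$, almost surely. Apply the Borel--Cantelli lemma and let $b\to\infty$. Almost surely, for all large $i$ and all $n_i\le n<2n_i$,
\[
\log q_n-L_n^*\le\log\eta_i\le2\log i-d_0\Big(\frac12-\varepsilon\Big)\log\frac n2 .
\]
It remains to let $\varepsilon\to0$ along a sequence.
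\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ae}]
The bound \eqref{lrae} follows from \eqref{regret}, \eqref{elln} and Lemma \ref{lem:ris}.

For the second part, use \eqref{diff} with $m^*=m_0$. Models that are not correct are excluded as before. Let $d_m>d_0$. We have $\lambda(d_m)>2(1+\kappa)d_m-(d_m-1)$, and $\lambda(d)>1$ for all $d$. Hence
\[
\sum_{d=d_0+1}^{d_m}\lambda(d)>2(1+\kappa)d_m-(d_m-1)+(d_m-1-d_0)=2(1+\kappa)d_m-d_0 .
\]
By \eqref{lrae}, the right side of \eqref{diff} tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:aenec}]
Take the models of Section \ref{sec:ex}, 2/, in version (b). The least squares estimator of $\beta$ satisfies \textbf{A3} by the law of the iterated logarithm. Almost every $\beta^*\in(0,1)^{d-1}$ has distinct coordinates. We conclude as in the proof of Theorem \ref{th:nec}, with $d+1$ in place of $2d$.
\end{proof}

\subsection{Proofs of Section \ref{sec:ex}}

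\begin{proof}[Proof of Proposition \ref{pr:spike}]
The upper bound in version (a) is \eqref{lr}, so only lower bounds are needed. Put $\gamma_0=\sqrt2$, and $\gamma_j=\gamma$ for $1\le j\le d-1$. Consider the intervals
\[
I_0=\Big[\frac1{3\log n+1},\frac1{3\log n}\Big],\qquad
I_j=\begin{cases}\big(j/d,\,(j+1)/d\big)&\text{in version (a)},\\[2pt]
\big[\beta_j^*,\,\beta_j^*+n^{-1/2}\big]&\text{in version (b)}.\end{cases}
\]
For large $n$ they are disjoint subsets of $(0,1)$. The number of $t\le n$ with $Z_t\in I_j$ is $n^{\gamma_j^2/2+o_\P(1)}$. Let $s_j$ be the one with the largest $\varepsilon_t$. The maximum of $M$ independent standard Gaussian variables is $(1+o_\P(1))\sqrt{2\log M}$, and the noise is independent of the design. Hence
\[
\varepsilon_{s_j}=\big(\gamma_j+o_\P(1)\big)\sqrt{\log n},\qquad0\le j\le d-1 .
\]
Take $\tau=Z_{s_0}$, and choose $\beta$ so that $c_j=Z_{s_j}$ for $1\le j\le d-1$. Then
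\[
e^{1/\tau}\ge n^3,\qquad A(\tau)=(1+o(1))\sqrt{\log n},\qquad\max_j|\beta_j-\beta_j^*|\le n^{-1/2}.
\]
With probability at least $1-n^{-1/2}$, the points $Z_1,\dots,Z_n$ are at mutual distances at least $n^{-5/2}$. On this event, $G\big(e^{1/\tau}(Z_t-Z_{s_j})\big)\le e^{-n}$ for $t\ne s_j$. Thus, uniformly in $t\le n$,
\[
D_t:=F_{\beta,\tau}(Z_t)-f_{\beta^*}(Z_t)=\delta_t+A(\tau)\sum_{j=0}^{d-1}\gamma_j\1\{t=s_j\}+O\big(e^{-n}\sqrt{\log n}\big),
\]
where $\delta_t=f_{\beta-\beta^*}(Z_t)$. We have $|\delta_t|\le dn^{-1/2}$, and
\[
\Big|\sum_{t\le n}\varepsilon_t\delta_t\Big|\le n^{-1/2}\sum_{j=1}^{d-1}\Big|\sum_{t\le n}\varepsilon_tZ_t^{j-1}\Big|=O_\P(1).
\]
It follows that
\begin{align*}
2\big(\hL(m_1)-L_n^*\big)\ge\sum_{t\le n}\big(2\varepsilon_tD_t-D_t^2\big)
&=\sum_{j=0}^{d-1}\big(2\gamma_jA(\tau)\varepsilon_{s_j}-\gamma_j^2A(\tau)^2\big)+O_\P(1)\\
&=\Big(\sum_{j=0}^{d-1}\gamma_j^2+o_\P(1)\Big)\log n .
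\end{align*}
The sum $\sum_j\gamma_j^2$ equals $2d$ in version (a), and $d+1$ in version (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:tar}]
Let $s_1,\dots,s_p$ be distinct positive multiples of $2p+1$, and let $t\ge1$ be any other index. We first check that, almost surely:
\begin{itemize}
\item[(i)] the $p$ vectors $(1,X_{s_j-2},\dots,X_{s_j-p})$ are linearly independent;
\item[(ii)] the $p+1$ points $W_{s_1},\dots,W_{s_p},W_t$ of $\R^p$ are affinely independent.
\end{itemize}
Both statements say that a determinant, which is a polynomial in the $X_i$, does not vanish. It suffices to show that these polynomials are not identically zero. For (i) this is clear, because the vectors $W_{s_j}$ involve disjoint sets of variables. For (ii), $W_t$ shares variables with at most one of them, so we may assume that it shares none with $W_{s_2},\dots,W_{s_p}$. Setting $X_i=i$ in $W_t$ and $W_{s_1}$ gives two distinct points. The other $p-1$ points can then be chosen freely to complete an affine basis. There are countably many choices of indices, so (i) and (ii) hold for all of them simultaneously.

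Now split the multiples of $2p+1$ in $\{1,\dots,n\}$ into $p$ groups whose sizes differ by at most one. Let $s_j$ maximize $X_s$ over the $j$-th group, so that $X_{s_j}=(1+o_\P(1))\sqrt{2\log n}$. By (i), there is $\phi$ such that $X_{t-1}-\phi_1-\sum_{i\ge2}\phi_iX_{t-i}$ vanishes at $t=s_1,\dots,s_p$. By (ii), it vanishes at no other $t\le n$. For small $b>0$, the indicator in the model therefore equals $1$ exactly at these $p$ times. With $a=\sqrt{2\log n}$,
\[
2\big(\hL(m_1)-L_n^*\big)\ge\sum_{j=1}^p\big(2aX_{s_j}-a^2\big)=\big(2p+o_\P(1)\big)\log n .
\]
The BIC penalty of $m_1$ is $(p+2)\log n$, and $2p>p+2$ when $p\ge3$.
\end{proof}

\end{document}
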